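\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\err}{\mathsf{err}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{One Complexity Suffices:\\ The Exact Recovery Threshold of Best Subset Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study best subset selection (BSS) with known sparsity $s$ and an arbitrary fixed design. Roy, Tewari and Zhu showed that BSS recovers the true model when its identifiability margin $\tau_*$ is large compared with two entropy integrals. We replace these by a single Gaussian width $\cW_*$. Under Gaussian noise of variance $\sigma^2$, the recovery probability jumps from zero to one at $n\tau_*=\sigma^2\cW_*^2$, with constant exactly one. This holds for every design once $\sqrt{n\tau_*}/\sigma-\sqrt{2\log s}\to\infty$, and also under a beta-min condition that has no logarithmic factor. The level $\sqrt{2\log s}$ is optimal: below it we construct designs that have no sharp threshold. A second criterion characterizes consistency for all designs, including those, up to a factor $1+o(1)$ in the noise level. For sub-Gaussian noise we recover the earlier theorem without its design assumption and with a smaller remainder.
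\end{abstract}

\section{Introduction}

Variable selection asks which of many features drive a response. We work with the linear model
\[
y=X\beta+\varepsilon,
\]
where $X\in\R^{n\times p}$ is fixed, the noise has independent centered coordinates of scale $\sigma$, and $\beta$ has support $\cS$ of known size $s<p$. Best subset selection (BSS) returns the model of size $s$ with the least residual sum of squares. We want to know exactly when this model is $\cS$.

Conditions for recovery under general designs go back to Wainwright \cite{W09} and Shen, Pan and Zhu \cite{SPZ}. Guo, Zhu and Fan \cite{GZF} introduced an identifiability margin $\tau_*$ and proved that $n\tau_*\gtrsim\sigma^2\log p$ suffices. Roy, Tewari and Zhu \cite{RTZ} then showed that the geometry of the design can lower this requirement. Their main theorem gives consistency when
\begin{equation}\label{eq:RTZ}
\frac{n\tau_*}{\sigma^2}\gtrsim \mathscr E^2\log(ep)+\sqrt{\{\log(es)\vee\log\log(ep)\}\log(ep)}.
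\end{equation}
Here $\mathscr E$ is the larger of two complexities, one for the residualized signals and one for the spurious projections, and the second is assumed not to be too small. Their necessary condition does not match \eqref{eq:RTZ}. It uses a different margin and different complexities, needs further assumptions, and yields an error probability of at least $1/10$.

Sharp constants are known for special designs, such as orthogonal \cite{BNST} and independent Gaussian ones \cite{RTZ2}. For dependent designs, Gao and Aragam \cite{GA} found the order of the minimax sample size over a class of covariances. Zhang, Liu and Yang \cite{ZLY} gave sufficient conditions for a penalized criterion with unknown sparsity. These results do not locate the threshold of BSS for a given general pair $(X,\beta)$, which is our aim.

Section 2 sets up the problem and Section 3 defines the complexity. Section 4 contains the sufficient condition, examples, the matching necessary condition, and the designs without a threshold. Proofs are in the supplementary sections.

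\paragraph{Notation.} We write $\|\cdot\|$ for the Euclidean norm, $\col(A)$ for the column space of $A$, and $x_+=\max(x,0)$. The vector $g$ is standard Gaussian in $\R^n$. The letters $c,C$ denote positive universal constants. Limits refer to a sequence of problems in which $n,p,s,X,\beta,\sigma$ may all vary.

\paragraph{Brief summary of main contributions.} Put $\rho=\sqrt{n\tau_*}/\sigma$.
\begin{enumerate}
\item \emph{An exact threshold.} We define a Gaussian width $\cW_*$ that depends only on $X$ and the direction of $\beta$. Theorems \ref{thm:suff} and \ref{thm:nec} bound the probability of failure when $\rho\ge(1+\alpha)\cW_*$, and of success when $\rho\le(1-\alpha)\cW_*$. The bounds hold in finite samples and assume only identifiability. Corollary \ref{cor:01} is the resulting zero--one law.
\item \emph{Its limits.} One might expect a zero--one law whenever $\rho\to\infty$. Proposition \ref{prop:counter} disproves this. The law is valid for all designs above $\rho=\sqrt{2\log s}$, but can fail at any smaller multiple of this level.
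\item \emph{All remaining designs.} Theorem \ref{thm:all} characterizes consistency with no side condition, up to a factor $1+o(1)$ in $\sigma$.
\end{enumerate}

Tillich and Z\'emor \cite{TZ} used Gaussian isoperimetry to prove a sharp threshold for nearest-point decoding, where the success region is convex, and we borrow that idea. Gaussian widths also give exact answers for convex estimators \cite{ALMT,Ch}. The success region of BSS is not convex. Our main step shows that, after a slight reduction of the noise, it contains a convex set of large probability. The construction combines the centroid condition of quantization \cite{Ll} with the Brascamp--Lieb inequality \cite{BL}. A related use of uniformly log-concave pieces of a Gaussian measure appears in the work of Hua, Song and Tudose \cite{HST} on Talagrand's convexity problem.

\section{Best subset selection}

For $\cD\subset[p]$, let $V_\cD$ be the span of the columns in $\cD$ and $P_\cD$ the orthogonal projection onto it. Put
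\[
R_\cD=\|(I-P_\cD)y\|^2,\qquad \mu=X\beta,\qquad P^\perp=I-P_\cS .
\]
The competing models form $\mathscr A=\{\cD:|\cD|=s,\ \cD\ne\cS\}$, and $k_\cD=|\cS\setminus\cD|$. As in \cite{GZF,RTZ}, the residualized signals and the identifiability margin are
\[
\gamma_\cD=n^{-1/2}(I-P_\cD)\mu,\qquad \widehat\gamma_\cD=\frac{\gamma_\cD}{\|\gamma_\cD\|},\qquad \tau_*=\min_{\cD\in\mathscr A}\frac{\|\gamma_\cD\|^2}{k_\cD}.
\]
Throughout, we assume only that $s\ge1$, that no column of $X$ is zero, and that $\tau_*>0$. Without the last condition $\cS$ is not identifiable.

\begin{lemma}\label{lem:rank}
The space $V_\cS$ has dimension $s$ and contains no column $X_l$ with $l\notin\cS$. The set $\cV=\bigcup_{\cD\in\mathscr A}V_\cD$ is a finite union of $s$-dimensional subspaces.
\end{lemma}

The failure region and the error probability under Gaussian noise are
\[
F=\Big\{y:\min_{\cD\in\mathscr A}R_\cD\le R_\cS\Big\},\qquad \err(\sigma)=\pr(\mu+\sigma g\in F).
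\]
Ties have probability zero, since each $R_\cD-R_\cS$ is a nonzero quadratic form in $y$.

\section{Identifiability margin and one complexity}

\subsection{The margin at the oracle fit}

For $m\in V_\cS$ let $\delta(m)=\min_{\cD\in\mathscr A}\dist(m,V_\cD)/\sqrt{k_\cD}$, so that $\delta(\mu)=\sqrt{n\tau_*}$. Define
\[
\rho=\frac{\delta(\mu)}\sigma,\qquad \bar\rho=\bar\rho(\sigma)=\frac{\E\,\delta(\mu+\sigma P_\cS g)}\sigma .
\]
Thus $\bar\rho$ is the average of $\rho$ when $\beta$ is replaced by the least squares fit on the true support. It will control the width of the transition.

\subsection{The complexity}

A \emph{rival} is a pair $i=(\cD,a)$ with $\cD\in\mathscr A$ and
\begin{equation}\label{eq:rival}
a\in-\sqrt n\,\gamma_\cD+\col(P_\cD-P_{\cD\cap\cS}),\qquad a\notin V_\cS .
\end{equation}
This affine space joins the two objects of \cite{RTZ}: its offset is the residualized signal, and its direction is the range of the spurious projection. Write $a_i=a$, $k_i=k_\cD$ and $Q_i=P_\cS-P_{\cD\cap\cS}$. Then $Q_i$ is a projection of rank $k_i$, and $\|a_i\|^2\ge n\tau_*k_i$.

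A \emph{reply} $b$ assigns to each rival a deterministic vector $b_i\in\col(Q_i)$ with $\|b_i\|<\|a_i\|$. Put
\[
t_i=\frac{2(a_i-b_i)}{\|a_i\|^2-\|b_i\|^2},\qquad T_b(x)=\sup_i\ip{t_i}{x}_+ .
\]
The rival proposes the mean $\mu+a_i\in V_\cD$, and the true model answers with $\mu+b_i\in V_\cS$. The answer is closer to $y$ exactly when $\ip{t_i}{\varepsilon}<1$. Our complexity is the smallest Gaussian width obtained in this way:
\begin{equation}\label{eq:W}
\cW_*=\sqrt{n\tau_*}\ \inf_b\,\E\,T_b(g).
\end{equation}
It does not involve $\sigma$, and it does not change when $\beta$ is rescaled. The reply $b=0$ gives the explicit upper bound
\begin{equation}\label{eq:W0}
\cW_0=\sqrt{n\tau_*}\,\E T_0(g)=\sqrt{\tau_*}\ \E\max_{\cD\in\mathscr A}\frac{\sqrt{\ip{\widehat\gamma_\cD}{g}^2+\|(P_\cD-P_{\cD\cap\cS})g\|^2}-\ip{\widehat\gamma_\cD}{g}}{\|\gamma_\cD\|}.
\end{equation}

\subsection{Relation to the two complexities}

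For $\cI\subsetneq\cS$, let $\mathcal T_\cI=\{\widehat\gamma_\cD\}$ and $\mathcal G_\cI=\{P_\cD-P_\cI\}$, where $\cD\in\mathscr A$ ranges over the models with $\cD\cap\cS=\cI$. Give them the Euclidean and the operator norm, respectively. In \cite{RTZ} the complexity of such a set $A$ is
\[
(\log|A|)^{-1/2}\int_0^\infty\sqrt{\log\mathcal N(A,u)}\,du,
\]
where $\mathcal N$ is the covering number. We take it to be zero for a singleton. Let $\mathscr E$ be the largest complexity among all the $\mathcal T_\cI$ and $\mathcal G_\cI$.

\begin{proposition}\label{prop:compare}
With $\ell_s=\sqrt{2\log s}+4$,
\[
\bar\rho\ge\rho-\ell_s,\qquad \cW_0-2\ell_s\le\cW_*\le\cW_0,\qquad \cW_0^2\le C\{\mathscr E^2\log(ep)+\log(es)\}.
\]
\end{proposition}

In particular, \eqref{eq:W0} gives $\cW_*$ to first order whenever $\cW_0^2/\log(es)\to\infty$.

\section{Theoretical properties of BSS}

\subsection{Model selection consistency under known sparsity}

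\begin{theorem}[Sufficiency]\label{thm:suff}\
\begin{enumerate}
\item[(a)] Let $\alpha\in(0,1)$. If $\rho\ge(1+\alpha)\cW_*$, then
\[
\err(\sigma)\le C\alpha^{-1}\exp(-c\alpha^2\bar\rho^2).
\]
\item[(b)] Let the noise coordinates be independent, centered and $\sigma$-sub-Gaussian. Let $\eta\in[0,1)$ and $u>0$. If $(1-\eta)\rho\ge C(\cW_0+u)$, then with probability at least $1-2e^{-u^2}$,
\[
R_\cD-R_\cS>\eta\,n\tau_*k_\cD\quad\text{for all }\cD\in\mathscr A .
\]
\end{enumerate}
\end{theorem}

Take $u^2=\log(es)\vee\log\log(ep)$ in part (b) and apply Proposition \ref{prop:compare}. This gives Theorem 1 of \cite{RTZ} without its Assumption 1. It also replaces the last term of \eqref{eq:RTZ} by the smaller quantity $\log(es)\vee\log\log(ep)$.

\subsection{Illustrative examples}

In both examples $p\to\infty$. By Corollary \ref{cor:01} below, the values of $\cW_*$ that we compute are the exact thresholds for $\rho$.

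\paragraph{Block design with one active feature.}
Let $\cS=\{1\}$, and write the normalized columns as $x_1$ and $x_j=\cos\theta_j\,x_1+\sin\theta_j\,v_j$, with unit vectors $v_j\perp x_1$ and $\theta_j\in(0,\pi)$. Suppose that $\ip{x_1}{x_j}\to r_1$ and $\ip{x_j}{x_l}\to r_2$ uniformly over distinct $j,l>1$, where $r_1,r_2\in[0,1)$. This holds in probability for the Gaussian block design of \cite{RTZ} when $\log p=o(n)$.

By \eqref{eq:W0},
\[
\cW_0=\E\max_{j>1}\frac{\min_l\sin\theta_l}{\sin\theta_j}\big\{|\ip{v_j}g|+\cos\theta_j\ip{v_j}g\big\}+O(1).
\]
We have $\|v_j-v_l\|^2\to2(1-r_2)/(1-r_1^2)$. The Sudakov--Fernique inequality and Gaussian concentration then show that $\E\max_j\ip{v_j}g$ and $\E\max_j|\ip{v_j}g|$ are both asymptotic to $\{2(1-r_2)\log p/(1-r_1^2)\}^{1/2}$. Hence
\[
\cW_*^2\sim2(1-r_2)\,\frac{1+r_1}{1-r_1}\,\log p .
\]
For equal correlations $r$ this is $2(1+r)\log p$. The change of dominant complexity near $r=0.675$ found in \cite{RTZ} therefore does not show in the threshold.

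\paragraph{Block design with many active features.}
Let $e_0,\dots,e_p$ be orthonormal, $g_j=\ip{e_j}g$, $2\le s\le p/2$ and $r\in[0,1)$. Take $X_j=e_j$ and $\beta_j=1$ for $j\le s$, and $X_l=\sqrt r\,e_0+\sqrt{1-r}\,e_l$ for $l>s$. Then $n\tau_*=1$.

A rival has the form $a=v-w$, where $w=\sum_{j\in\cS\setminus\cD}e_j$ and $0\ne v\in V_{\cD\setminus\cS}$. The reply $b=-(1-\|v\|/\sqrt k)w$, with $k=k_\cD$, gives $t=v/(\sqrt k\|v\|)-w/k$. So
\[
T_b(g)\le|g_0|+\max_{l>s}|g_l|+\max_{j\le s}|g_j| .
\]
For a lower bound, remove the two active indices $j,j'$ with the smallest coordinates of $g$. Insert the spurious indices $l,l'$ with the largest and the smallest. Under the noise $g/x$, this model beats $\cS$ if
\[
(x+g_j)^2+(x+g_{j'})^2<(g_l-g_{l'})^2/2 .
\]
This holds for some $x=(1-o_\pr(1))(\sqrt{2\log s}+\sqrt{2\log p})$. By \eqref{eq:cert} below, it forces $T_b(g)>x$ for every reply. Therefore
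\[
\cW_*\sim\sqrt{2\log s}+\sqrt{2\log p}\qquad\text{for every }r\in[0,1).
\]
For $r=0$ this is the familiar orthogonal threshold \cite{BNST}. In that case single swaps in \eqref{eq:W0} give $\cW_0\ge(1-o(1))\{\sqrt{2\log s}+\sqrt{2\log(sp)}\}$. Nonzero replies are thus needed when $\log s\asymp\log p$.

\subsection{Necessary condition}

BSS answers each rival after seeing the noise, whereas a reply must be fixed in advance. The next theorem shows that this restriction costs almost nothing.

\begin{theorem}[Necessity]\label{thm:nec}
Let $\alpha\in(0,1)$. If $\rho\le(1-\alpha)\cW_*$, then
\[
1-\err(\sigma)\le C\alpha^{-1}\exp(-c\alpha^2\bar\rho^2).
\]
\end{theorem}

For large $\bar\rho$, the transition thus has relative width $O(\sqrt{\log\bar\rho}/\bar\rho)$. To state the result without $\bar\rho$, let $\beta_{\min}=\min_{j\in\cS}|\beta_j|$ and, as in \cite{GZF},
\[
\widehat\lambda=\min_{\cD\in\mathscr A}\lambda_{\min}\big(n^{-1}X_{\cS\setminus\cD}^\top(I-P_\cD)X_{\cS\setminus\cD}\big).
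\]

\begin{corollary}[Zero--one law]\label{cor:01}
Suppose that either
\[
\text{\rm(i)}\ \ \rho-\sqrt{2\log s}\to\infty\qquad\text{or}\qquad\text{\rm(ii)}\ \ n\widehat\lambda\beta_{\min}^2/\sigma^2\to\infty .
\]
Then $\err(\sigma)\to0$ if $\liminf\rho/\cW_*>1$, and $\err(\sigma)\to1$ if $\limsup\rho/\cW_*<1$.
\end{corollary}

Condition (i) follows from \eqref{eq:RTZ} when $p\to\infty$ and the implied constant is at least $3$. If $\|X_j\|^2\le n$ for all $j$ and $\widehat\lambda$ is bounded away from zero, then (ii) is itself necessary for consistency. This follows from \eqref{eq:near} below, because $\mu-\beta_jX_j\in F$ for each $j\in\cS$.

\subsection{Designs without a sharp threshold}

\begin{proposition}\label{prop:counter}
Fix $\kappa\in(0,1)$ and $\sigma_1>1$. There is a sequence of problems with $s\to\infty$, $p=s^2>n$ and $\sqrt{n\tau_*}\sim\kappa\sqrt{2\log s}$, for which $\err(1)$ and $\err(\sigma_1)$ are both bounded away from $0$ and $1$.
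\end{proposition}

So the constant $2$ in condition (i) cannot be lowered, whichever complexity is used in place of $\cW_*$. In particular, $\bar\rho$ cannot be replaced by $\rho$ in the exponents of both theorems.

Consistency can still be characterized in this regime, by a quantity that depends on $\sigma$. For $y\in\R^n$ put $m=P_\cS y$ and $z=P^\perp y$, and define
\[
G(y)=\inf_{\nu\in\cV\setminus V_\cS}\left(\frac{\|\nu-m\|}2-\Big\langle\frac{\nu-m}{\|\nu-m\|},z\Big\rangle_+\right)_+,\qquad \cM(\sigma)=\frac{\E\,G(\mu+\sigma g)}\sigma .
\]
We call $\cM$ the \emph{net margin}. From half the distance between the oracle fit and a competing mean, it subtracts the residual noise in that direction.

\begin{theorem}[All designs]\label{thm:all}
For all $\sigma>0$ and $\alpha>0$,
\[
\err(\sigma)\le\exp\{-\cM(\sigma)^2/4\},\qquad \err(\sigma\sqrt{1+\alpha})\ge\tfrac1{64}\exp\{-16\,\cM(\sigma)^2/\alpha\}.
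\]
Hence $\cM(\sigma)\to\infty$ implies $\err(\sigma)\to0$. Conversely, $\err(\sigma)\to0$ implies $\cM(\sigma')\to\infty$ for some $\sigma'\sim\sigma$.
\end{theorem}

\section{Conclusion}

One Gaussian width locates the recovery threshold of BSS with the exact constant, for every design whose margin is above the level $\sqrt{2\log s}$. Below that level a sharp threshold need not exist, but the net margin still characterizes consistency. The exact constants rely on Gaussian noise and known sparsity. For sub-Gaussian noise we prove only sufficiency up to a constant, and we do not treat the generalized linear models considered in \cite{RTZ}.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\section*{Supplementary sections}
\section{Proofs of the main results}

The standard facts (G1)--(G5) and Lemmas \ref{lem:max}--\ref{lem:gap} are in Section \ref{sec:tech}.

\subsection{Proof of Lemma \ref{lem:rank} and basic identities}

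Suppose that $\dim V_\cS<s$, or that a spurious column lies in $V_\cS$. Exchanging one active column for a spurious one then gives $\cD\in\mathscr A$ with $V_\cD\supseteq V_\cS$, contradicting $\tau_*>0$.

Now let $\cD\in\mathscr A$. Choose among its columns a basis of $V_\cD$ that includes a spurious column. Extend it to $s$ independent columns using columns from $\cS$. The resulting model is in $\mathscr A$, and its span contains $V_\cD$. \qed

\medskip
For a rival $i=(\cD,a_i)$ define
\[
q_i(x)=\|a_i\|^2-2\ip{a_i}x+\|Q_ix\|^2,\qquad d_i(x)=\|a_i-Q_ix\| .
\]
The set $V_\cD-\mu$ is the orthogonal sum of $V_{\cD\cap\cS}$ and the affine space in \eqref{eq:rival}. By Lemma \ref{lem:rank}, the points outside $V_\cS$ are dense in that affine space. Therefore
\[
R_\cD=\inf_a\|\varepsilon-a\|^2-\|P_{\cD\cap\cS}\varepsilon\|^2,\qquad R_\cD-R_\cS=\inf_a q_{(\cD,a)}(\varepsilon).
\]
Expanding squares gives, for any $b_i\in\col(Q_i)$,
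\begin{align}
q_i(x)&=d_i(x)^2-2\ip{a_i}{P^\perp x}\label{eq:q1}\\
&=\|a_i\|^2-\|b_i\|^2-2\ip{a_i-b_i}x+\|Q_ix-b_i\|^2.\label{eq:q2}
\end{align}
By \eqref{eq:q2}, every reply $b$ satisfies
\begin{equation}\label{eq:cert}
\min_{\cD\in\mathscr A}R_\cD<R_\cS\quad\Longrightarrow\quad T_b(\varepsilon)>1 .
\end{equation}
Next, $d_i(x)$ is the distance from $\mu+P_\cS x$ to the point $\mu+a_i+P_{\cD\cap\cS}x$ of $V_\cD$. Hence
\begin{equation}\label{eq:d}
d_i(x)\ge\sqrt{k_i}\,\delta(\mu+P_\cS x),\qquad d_i(x)\ge\|P^\perp a_i\| .
\end{equation}
Finally, $\delta$ is $1$-Lipschitz. For $\sigma=1$ and $r=\bar\rho/2$, (G1) gives
\begin{equation}\label{eq:r}
\pr\{\delta(\mu+P_\cS g)<r\}\le e^{-r^2/2}.
\end{equation}

\subsection{Proof of formula \eqref{eq:W0} and Proposition \ref{prop:compare}}

Rescale $\beta$ and $\sigma$ so that $n\tau_*=1$. Fix $\cD$, and put $h=\sqrt n\|\gamma_\cD\|$. The map $a\mapsto2a/\|a\|^2$ sends the set in \eqref{eq:rival} onto a dense subset of a sphere. This sphere has center $-\widehat\gamma_\cD/h$ and radius $1/h$, in the span of $\widehat\gamma_\cD$ and $\col(P_\cD-P_{\cD\cap\cS})$. Maximizing $\ip{\cdot}g$ over it proves \eqref{eq:W0}.

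Let $H=\max_i\|Q_ig\|/\sqrt{k_i}$. Lemma \ref{lem:max} gives $\E H\le\ell_s$. Since $(I-P_\cD)P_\cS=(I-P_\cD)Q_i$ for $i=(\cD,a)$, we have $\delta(\mu+\sigma P_\cS g)\ge\delta(\mu)-\sigma H$. This proves the first claim.

Suppose that $H<x<T_0(g)-H$. Some rival has $2\ip{a_i}g/\|a_i\|^2>x+H$. As $\|a_i\|^2\ge k_i$, it satisfies
\[
\frac{x\,q_i(g/x)}{\|a_i\|^2}<x-(x+H)+\frac{H^2}x\le0 .
\]
By \eqref{eq:cert}, $T_b(g)>x$ for every reply. If no such $x$ exists, then $T_0(g)\le2H$. In either case $T_b(g)\ge T_0(g)-2H$, which proves the second claim.

For $\cI\subsetneq\cS$ and $k=s-|\cI|$, put
\[
Y_\cI=\max_{\cD\cap\cS=\cI}\big\{2|\ip{\widehat\gamma_\cD}g|+\|(P_\cD-P_\cI)g\|\big\}.
\]
This is $3$-Lipschitz, and \eqref{eq:W0} gives $\cW_0\le\E\max_\cI Y_\cI/\sqrt k$. A unit vector in the range of $A\in\mathcal G_\cI$ is within $\|A-A'\|_{\rm op}$ of the unit ball of the range of $A'$. So for $u\le1$, all these unit vectors are covered by $\mathcal N(\mathcal G_\cI,u)(3/u)^k$ balls of radius $2u$. Since $|\mathcal T_\cI|,|\mathcal G_\cI|\le p^k$, (G4) yields
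\[
\E Y_\cI\le C\sqrt k\,\big(1+\mathscr E\sqrt{\log p}\big).
\]
Lemma \ref{lem:max} now proves the third claim. \qed

\subsection{Proof of Theorem \ref{thm:suff}}

We first show that a little more noise turns occasional failure into nearly certain failure.

\begin{lemma}\label{lem:amp}
For $\alpha\in(0,1)$ and $t=1+\alpha/2$,
\[
\err(\sigma)\,\{1-\err(t\sigma)\}\le C\exp\{-c\alpha^2\bar\rho(\sigma)^2\}.
\]
\end{lemma}

\begin{proof}
By scaling take $\sigma=1$. Put $r=\bar\rho/2$ and $h=\alpha/16$. We may assume $hr\ge2$, since otherwise the claim holds by enlarging $C$. Let
\[
E=\{x:\ q_i(x)<0\text{ for some }i,\ \ \delta(\mu+P_\cS x)\ge r\}.
\]
By \eqref{eq:r}, $\pr(g\in E)\ge\err(1)-e^{-r^2/2}$. With an independent copy $g'$ of $g$, set
\[
\zeta=P_\cS\big(g+\sqrt{t^2-1}\,g'\big)+tP^\perp g\ \sim\ N(0,t^2I).
\]

Condition on $g\in E$, and choose $i$ with $q_i(g)<0$. Put $d=d_i(g)$, so that $d\ge r\sqrt{k_i}$ and $2\ip{a_i}{P^\perp g}>d^2$. With probability at least $1/2$ we have $\|Q_ig'\|^2\le2k_i$, and then
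\[
d_i(\zeta)\le d+2\sqrt{k_i}\le(1+h)d .
\]
In that case, by \eqref{eq:q1} and \eqref{eq:d}, every $x$ with $\|x-\zeta\|\le hr\le hd$ satisfies
\[
q_i(x)\le d^2\{(1+2h)^2-t+2h\}=d^2(4h^2-2h)<0 .
\]
So $\dist(\mu+\zeta,F^c)\ge hr$ with probability at least $\pr(g\in E)/2$. By (G2) and Markov's inequality,
\[
\tfrac12\,\pr(g\in E)\,\{1-\err(t)\}\le\exp\{-h^2r^2/(4t^2)\},
\]
and the lemma follows.
\end{proof}

\emph{Part (a).} By \eqref{eq:cert} and Markov's inequality, $\err(t\sigma)\le t\cW_*/\rho\le1-\alpha/4$. Now apply Lemma \ref{lem:amp}.

\emph{Part (b).} For $b=0$ we have $\|t_i\|\le2/\sqrt{n\tau_*}$. By (G5), with probability at least $1-2e^{-u^2}$, the variable $T_0(\varepsilon)$ is at most a universal multiple of $(\cW_0+u)/\rho$. If the constant in the hypothesis is large enough, this gives $T_0(\varepsilon)\le(1-\eta)/2$. Then every rival satisfies
\[
q_i(\varepsilon)\ge\{1-T_0(\varepsilon)\}\|a_i\|^2\ge\tfrac{1+\eta}2\,n\tau_*k_i .
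\]
Taking the infimum over $a_i$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:nec}}

Take $\sigma=1$, $r=\bar\rho/2$ and $h=\alpha/2$. Consider the closed set
\[
E=\{x:\ q_i(x)\ge0\text{ for all }i,\ \ \delta(\mu+P_\cS x)\ge r\}.
\]
We claim that
\begin{equation}\label{eq:goal}
\pr(g\in E)\le120\,h^{-3}e^{-h^2r^2/64}.
\end{equation}
Together with \eqref{eq:r}, this gives $1-\err(1)\le C\alpha^{-3}e^{-c\alpha^2\bar\rho^2}$. A probability is at most its cube root, so the theorem follows. Suppose, for a contradiction, that \eqref{eq:goal} fails.

\paragraph{Step 1: reducing the noise opens a gap.}
Let $u=\dist(g,E)$, and let $x\in E$ be a nearest point. Fix a rival, and put $d=d_i(g)$ and $D=d+2u$. By \eqref{eq:q1} and \eqref{eq:d}, we have $r\sqrt{k_i}\le d_i(x)\le d+u\le D$ and
\[
2\ip{a_i}{P^\perp g}\le d_i(x)^2+2u\|P^\perp a_i\|\le(d+u)^2+2ud\le D^2 .
\]
Set $\zeta=P_\cS g+(1-h)P^\perp g$. Then $d_i(\zeta)=d$, so
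\[
q_i(\zeta)\ge(D-2u)^2-(1-h)D^2\ge hD^2-4uD\ge\frac{hD^2}2-\frac{8u^2}h .
\]
Thus $\inf_iq_i(\zeta)/k_i\ge hr^2/2-8u^2/h$. Using $v_+\le e^{v-1}$ and (G2), we obtain
\begin{equation}\label{eq:short}
\E\Big(2-\inf_i\frac{q_i(\zeta)}{k_i}\Big)_+\le\frac{32}h\,\E\Big(\frac{u^2}4+\frac h{16}-\frac{h^2r^2}{64}\Big)_+\le\frac{13\,e^{-h^2r^2/64}}{h\,\pr(g\in E)}<\frac{h^2}9 .
\end{equation}

\paragraph{Step 2: a reply to finitely many rivals.}
Let $J$ be a nonempty finite set of rivals. By \eqref{eq:short} and Lemma \ref{lem:reply}, there are deterministic $b_i\in\col(Q_i)$ such that
\[
\E\Big(1+\max_{i\in J}f_i\Big)_+<\frac{h^2}9,\qquad\text{where }f_i=\frac{\|b_i\|^2-\|a_i\|^2+2\ip{a_i-b_i}\zeta}{k_i}.
\]
In particular $\E f_i<0$, that is, $\|b_i\|<\|a_i\|$. Define $T_J(x)=\max_{i\in J}\ip{t_i}x_+$. The event $T_J(\zeta)>1$ means that some $f_i>0$, so its probability is at most $h^2/9$.

Let $w=\E T_J(\zeta)$. Since $\E\ip{t_i}\zeta_+\le w$, each $\ip{t_i}\zeta$ has variance at most $2\pi w^2$. By (G1), $\E T_J(\zeta)^2\le(1+2\pi)w^2\le9w^2$. The Cauchy--Schwarz inequality then gives $w\le1+hw$.

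The vector $\zeta$ has the law of $(1-h)g$ plus an independent centered vector. Since $T_J$ is convex and positively homogeneous, Jensen's inequality yields
\begin{equation}\label{eq:finite}
\E T_J(g)\le\frac w{1-h}\le\frac1{(1-h)^2}=:W .
\end{equation}

\paragraph{Step 3: all rivals.}
Inequality \eqref{eq:finite} implies $\|t_i\|\le\sqrt{2\pi}\,W$ for $i\in J$. So $b_i$ lies in the compact set
\[
K_i=\big\{v\in\col(Q_i):\ 2\|a_i-v\|\le\sqrt{2\pi}\,W(\|a_i\|^2-\|v\|^2)\big\}.
\]
Because $a_i\notin V_\cS$, every $v\in K_i$ has $\|v\|<\|a_i\|$. Hence $t_i$ is a continuous function of $b_i\in K_i$.

For each finite $J$, the condition $\E T_J(g)\le W$ therefore defines a closed subset of the compact space $\prod_iK_i$. By Step 2 these subsets have the finite intersection property, so one reply $b$ lies in all of them. Monotone convergence along a countable dense subset of $\{t_i\}$ gives $\E T_b(g)\le W$. Thus
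\[
\cW_*\le\frac\rho{(1-\alpha/2)^2}<\frac\rho{1-\alpha},
\]
contrary to the hypothesis. \qed

\subsection{Proof of Corollary \ref{cor:01}}

Under (i), Proposition \ref{prop:compare} gives $\bar\rho\to\infty$, and Theorems \ref{thm:suff} and \ref{thm:nec} apply.

Assume (ii), and put $\rho_0=(n\widehat\lambda)^{1/2}\beta_{\min}/\sigma$. For all $v\in\R^s$ we have $\delta(X_\cS v)\ge(n\widehat\lambda)^{1/2}\min_j|v_j|$. In particular $\rho\ge\rho_0\to\infty$.

For $j\in\cS$, let $u_j\in V_\cS$ be the unit vector orthogonal to $V_{\cS\setminus\{j\}}$ with $m_j:=\ip{u_j}\mu>0$. Then $m_j=\dist(\mu,V_{\cS\setminus\{j\}})\ge\sigma\rho$. The least squares coefficients on $\cS$ satisfy $\widehat\beta_j/\beta_j=Y_j/m_j$, where $Y_j=\ip{u_j}y$. It follows that
\begin{equation}\label{eq:xi}
\bar\rho\ge(1-\xi)\rho_0,\qquad\text{where }\xi=\sigma\,\E\max_{j\in\cS}\frac{\ip{-u_j}g}{m_j}.
\end{equation}

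Fix $l\notin\cS$. Let $v$ be the unit vector along $P^\perp X_l$, and let $\omega=\ip vy$, which is independent of $(Y_j)$. The part of $X_l$ orthogonal to $V_{\cS\setminus\{j\}}$ has direction $\cos\theta_j\,u_j+\sin\theta_j\,v$ with $\sin\theta_j>0$. Swapping $j$ for $l$ changes the residual sum of squares by
\begin{equation}\label{eq:swap}
Y_j^2-(Y_j\cos\theta_j+\omega\sin\theta_j)^2 .
\end{equation}

\emph{Above the threshold.} If $\ip{-u_j}g>0$, the noise $m_jg/\ip{-u_j}g$ makes $Y_j=0$. Then \eqref{eq:swap} is negative for almost every such $g$. By \eqref{eq:cert}, $T_b(g)\ge\max_j\ip{-u_j}g/m_j$ almost surely, for every reply. So $\xi\le\cW_*/\rho$. If $\liminf\rho/\cW_*>1$, then \eqref{eq:xi} gives $\bar\rho\to\infty$, and Theorem \ref{thm:suff} applies.

\emph{Below the threshold.} Let $\rho\le(1-\alpha)\cW_*$ for a fixed $\alpha\in(0,1)$, and scale so that $\sigma=1$. Passing to a subsequence, we may assume $\xi\to\xi_\infty\in[0,\infty]$.

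Suppose that $\xi_\infty\le1$, and put $t=1+\alpha/2$. Applied at noise level $1/t$, \eqref{eq:xi} gives $\bar\rho(1/t)\to\infty$. Also $t\rho\le(1-\alpha/2)\cW_*$. Theorem \ref{thm:nec} gives $\err(1/t)\to1$, and Lemma \ref{lem:amp} then gives $\err(1)\to1$.

Suppose instead that $\xi_\infty>1$. The maximum in \eqref{eq:xi} is $\rho^{-1}$-Lipschitz in $g$, so $\min_jY_j\to-\infty$ in probability. Condition on a value $\omega\ne0$. Choose $c_j=\pm\omega/2$ so that $c_j\omega\cos\theta_j\ge0$. If $|Y_j-c_j|\le|\omega|/2$, then $|Y_j|\le|\omega|$ and $Y_j\omega\cos\theta_j\ge0$, so \eqref{eq:swap} is nonpositive. Lemma \ref{lem:gap}, with means $m_j-c_j$, shows that such a $j$ exists with probability tending to one. Dominated convergence in $\omega$ gives $\err(1)\to1$. \qed

\subsection{Proof of Proposition \ref{prop:counter}}

\paragraph{The design.}
Let $N=\binom s2$, $n=s+1+N$ and $B=\kappa\sqrt{2\log s}$. Take an orthonormal basis $e_1,\dots,e_s,h_0,h_1,\dots,h_N$ of $\R^n$. Set $X_j=e_j$ and $\beta_j=M$ for $j\le s$. Assign distinct numbers $x_J\in(0,1)$ to the pairs $J=\{j<j'\}\subset[s]$, and for $\theta>0$ put
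\[
f_J=\sum_{l=1}^N(\theta x_J)^{l-1}h_l,\qquad v_J=e_j+e_{j'}+\frac{B(e_j-e_{j'})+h_0}M .
\]
Each pair contributes the two spurious columns $f_J$ and $f_J+v_J$, so $p=s^2$. The $f_J$ are linearly independent by the Vandermonde determinant. For fixed $s$ we let $M\to\infty$ and then $\theta\to0$.

\paragraph{The relevant models.}
Call a pair \emph{complete} in $\cD$ if both of its columns are in $\cD$. Suppose that some $j\le s$ is neither in $\cD$ nor in a complete pair, and let $\nu\in V_\cD$. The coordinate $\ip\nu{e_j}$ comes only from columns $f_J+v_J$ whose partner $f_J$ is absent. The coefficient of such a column is the $f_J$-coordinate of the projection of $\nu$ onto $\operatorname{span}(h_1,\dots,h_N)$. So $|\ip\nu{e_j}|\le K\|P^\perp\nu\|$, with $K$ independent of $M\ge B$. Hence $\dist(\mu,V_\cD)\ge M/(K+1)\to\infty$, and such models can be ignored.

Counting columns shows that every other $\cD\in\mathscr A$ arises by replacing $q\ge1$ disjoint pairs of active columns by their spurious columns. Then $V_\cD$ contains
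\[
\mu+B\sum_J(e_j-e_{j'})+qh_0 ,
\]
where the sum is over the replaced pairs. Taking divided differences shows that the span of any $q$ of the $f_J$ tends to $\operatorname{span}(h_1,\dots,h_q)$ as $\theta\to0$. So $V_\cD$ tends to the span of the retained $e_j$, the vectors $e_j+e_{j'}$ of the replaced pairs, and $h_1,\dots,h_q$. With $\varepsilon_j=\sigma\ip{e_j}g$ and $Z_l=\ip{h_l}g$, we get
\begin{equation}\label{eq:limit}
R_\cD-R_\cS\ \longrightarrow\ \frac12\sum_J(\varepsilon_j-\varepsilon_{j'}-2B)^2+q^2-2q\sigma Z_0-\sigma^2\sum_{l=1}^qZ_l^2 .
\end{equation}
Likewise $n\tau_*\to\min_q(2qB^2+q^2)/(2q)=B^2+1/2$.

The limits in \eqref{eq:limit} are almost surely nonzero. So for each $s$ we can choose $\theta$ and $M$ such that $n\tau_*$, $\err(1)$ and $\err(\sigma_1)$ are within $1/s$ of their limits. It remains to study \eqref{eq:limit} for fixed $\sigma\ge1$.

\paragraph{Success.}
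All the limits are positive on the event that $Z_0\le0$ and $\sigma^2Z_l^2<l$ for all $l\ge1$. Its probability is bounded below uniformly in $s$, because $\sum_{l\ge1}\pr(\sigma^2Z_1^2\ge l)<\infty$.

\paragraph{Failure.}
Each of the events $|\varepsilon_j\mp B|\le1$ has probability at least a constant, depending on $\sigma$, times $s^{-\kappa^2}$. So with probability tending to one there are $j\le s/2<j'$ with $|\varepsilon_j-B|\le1$ and $|\varepsilon_{j'}+B|\le1$. For this single pair, \eqref{eq:limit} is at most $3-2\sigma Z_0$. This is negative on the independent event $Z_0>2$. \qed

\subsection{Proof of Theorem \ref{thm:all}}

With $m=P_\cS y$ and $z=P^\perp y$,
\begin{equation}\label{eq:F}
y\in F\iff\|\nu-m\|^2\le2\ip\nu z\ \text{ for some }\nu\in\cV .
\end{equation}

\paragraph{Upper bound.}
Fix $\nu\in\cV\setminus V_\cS$ and put $d=\|\nu-m\|$. The function $(d/2-\ip\nu z_+/d)_+$ is $1$-Lipschitz in $z$. Where it is positive, its derivative in $d$ is $1/2+\ip\nu z_+/d^2\in[1/2,1]$. So it is also $1$-Lipschitz in $m$, and $G$ is $\sqrt2$-Lipschitz. By \eqref{eq:F}, $G=0$ on $F$ apart from ties. Now apply (G1).

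\paragraph{Points near $F$ often fail under further noise.}
Let $V$ be one of the $s$-dimensional subspaces in Lemma \ref{lem:rank}. Choose orthonormal bases $(u_l)$ of $V_\cS$ and $(v_l)$ of $V$ with $\ip{u_l}{v_{l'}}=0$ for $l\ne l'$ and $\ip{u_l}{v_l}=\cos\theta_l\ge0$. Let $A$ be $P_\cS$ minus the projection onto $V$. Exchanging the two bases shows that
\[
g^\top Ag=\sum_l\big(\ip{u_l}g^2-\ip{v_l}g^2\big)
\]
has a symmetric law. Using also the symmetry $g\mapsto-g$, we get $\pr(g^\top Ag\le0,\ x^\top Ag\le0)\ge1/4$ for every $x$.

Each $x\in F$ satisfies $x^\top Ax\le0$ for some such $V$. Hence $\pr(x+rg\in F)\ge1/4$ for all $r>0$. A Gaussian change of measure and the Cauchy--Schwarz inequality give $\pr(x+rg\in F)^2\le e^{\|x-y\|^2/r^2}\,\pr(y+rg\in F)$. So for every $y$,
\begin{equation}\label{eq:near}
\pr(y+rg\in F)\ge\tfrac1{16}\exp\{-\dist(y,F)^2/r^2\}.
\end{equation}

\paragraph{Small $G$ puts $y$ near $F$.}
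Let $y=\mu+\sigma g$, $u>0$ and $\Delta=\dist(m,\cV)$.

Suppose first that $\Delta\le2u$. Take a subspace $V$ nearest to $m$, write $m=\sum_lm_lu_l$, and set $\nu=\sum_lm_lv_l$. Then
\[
\|P^\perp\nu\|^2=\sum_lm_l^2\sin^2\theta_l=\Delta^2,\qquad\|\nu-m\|^2=2\sum_lm_l^2(1-\cos\theta_l)\le2\Delta^2 .
\]
Given $m$, we have $\ip\nu z\ge0$ with probability at least $1/2$. In that case \eqref{eq:F} gives $y+P^\perp\nu\in F$, so $\dist(y,F)\le2u$.

Suppose next that $\Delta>2u$ and $G(y)<u$. Then some $\nu\in\cV$ has $d=\|\nu-m\|>2u$ and $d^2-2\ip\nu z<2ud$. The point $y'=y+2u(\nu-m)/d$ satisfies
\[
\|\nu-P_\cS y'\|^2-2\ip\nu{P^\perp y'}\le d^2-2\ip\nu z-4ud+4u^2<0 .
\]
So again $\dist(y,F)\le2u$.

The two cases give $\pr\{\dist(y,F)\le2u\}\ge\frac12\pr\{G(y)<u\}$. Take $u=2\sigma\cM(\sigma)$, which is positive because $G$ is continuous and $G(\mu)>0$. By Markov's inequality,
\[
\pr\{\dist(y,F)\le4\sigma\cM(\sigma)\}\ge1/4 .
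\]
Add independent noise and apply \eqref{eq:near} with $r=\sigma\sqrt\alpha$. This proves the lower bound.

For the last assertion, apply the lower bound at $\sigma'=\sigma/\sqrt{1+\alpha}$ with $\alpha=\{\log(1/\err(\sigma))\}^{-1/2}$. \qed

\section{Technical lemmas}\label{sec:tech}

We use the following standard results.
\begin{enumerate}
\item[(G1)] If $f$ is $L$-Lipschitz, then $\operatorname{Var}f(g)\le L^2$ and $\pr\{f(g)-\E f(g)\ge Lu\}\le e^{-u^2/2}$ for $u\ge0$.
\item[(G2)] For every Borel set $A$, $\E\exp\{\dist(g,A)^2/4\}\le1/\pr(g\in A)$ \cite{Ma}.
\item[(G3)] A probability density $e^{-U}$ with $\nabla^2U\succeq I$ has covariance $\preceq I$ \cite{BL}.
\item[(G4)] For bounded $K\subset\R^n$, $\E\sup_{t\in K}\ip tg\le C\int_0^\infty\sqrt{\log\mathcal N(K,u)}\,du$ (Dudley; see \cite[Section 8.1]{V}).
\item[(G5)] Let $K\subset\R^n$ be bounded and contain $0$, and let $\varepsilon$ be as in Theorem \ref{thm:suff}(b). With probability at least $1-2e^{-u^2}$,
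\[
\sup_{t\in K}\ip t\varepsilon\le C\sigma\Big\{\E\sup_{t\in K}\ip tg+u\sup_{t\in K}\|t\|\Big\}
\]
(Talagrand; see \cite[Sections 8.5--8.6]{V}).
\end{enumerate}

\begin{lemma}\label{lem:max}
For each $\cI\subsetneq\cS$, let $Y_\cI$ be an $L$-Lipschitz function of $g$. Then
\[
\E\max_\cI\frac{Y_\cI-\E Y_\cI}{\sqrt{s-|\cI|}}\le L\big(\sqrt{2\log s}+3\big).
\]
\end{lemma}

\begin{proof}
By (G1), the maximum exceeds $L(\sqrt{2\log s}+u)$ with probability at most $\sum_{k=1}^s\binom sks^{-k}e^{-u^2/2}\le2e^{-u^2/2}$. Integrate over $u\ge0$.
\end{proof}

The next lemma is the main tool behind Theorem \ref{thm:nec}. Its bound does not depend on the number of rivals.

\begin{lemma}[Replies fixed in advance]\label{lem:reply}
Let $\zeta\sim N(0,\Sigma)$ with $0\prec\Sigma\preceq I$, and let $J$ be a nonempty finite set of rivals. For $b\in\prod_{i\in J}\col(Q_i)$ put
\[
f_i=\frac{\|b_i\|^2-\|a_i\|^2+2\ip{a_i-b_i}\zeta}{k_i}.
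\]
Then
\[
\inf_b\,\E\Big(1+\max_{i\in J}f_i\Big)_+\le\E\Big(2-\min_{i\in J}\frac{q_i(\zeta)}{k_i}\Big)_+ .
\]
\end{lemma}

\begin{proof}
For $\lambda>0$ define
\[
Z=1+\sum_{i\in J}e^{\lambda(1+f_i)},\qquad w_i=\frac{e^{\lambda(1+f_i)}}Z,\qquad L(b)=\frac1\lambda\,\E\log Z .
\]
The function $L$ is differentiable, and $L(b)\ge1+(\|b_i\|^2-\|a_i\|^2)/k_i$ for each $i$. So it has a minimizer $b$. The first-order conditions there are
\[
\E[w_i(Q_i\zeta-b_i)]=0,\qquad i\in J .
\]

Each $f_j$ is affine in $\zeta$, so $\log w_i$ is concave in $\zeta$. By (G3), the law of $\zeta$ reweighted by $w_i/\E w_i$ has covariance $\preceq I$. Under that law $Q_i\zeta$ has mean $b_i$, and $Q_i$ has rank $k_i$. Therefore
\[
\E\big[w_i\|Q_i\zeta-b_i\|^2\big]\le k_i\,\E w_i .
\]
By \eqref{eq:q2}, $k_if_i=\|Q_i\zeta-b_i\|^2-q_i(\zeta)$. Since $\sum_iw_i\le1$, it follows that
\[
\E\sum_iw_i(1+f_i)\le\E\sum_iw_i\Big(2-\frac{q_i(\zeta)}{k_i}\Big)\le\E\Big(2-\min_i\frac{q_i(\zeta)}{k_i}\Big)_+ .
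\]
The probability vector $(1/Z,(w_i)_{i\in J})$ has entropy at most $\log(1+|J|)$, so
\[
\Big(1+\max_if_i\Big)_+\le\frac{\log Z}\lambda\le\sum_iw_i(1+f_i)+\frac{\log(1+|J|)}\lambda .
\]
Take expectations and let $\lambda\to\infty$.
\end{proof}

\begin{lemma}\label{lem:gap}
Consider a sequence of finite families $Y_j=m_j+\ip{u_j}g$ with unit vectors $u_j$. If $\min_jm_j\to\infty$ and $\min_jY_j\to-\infty$ in probability, then $\min_j|Y_j|\to0$ in probability.
\end{lemma}

\begin{proof}
Let $(B_v)_{0\le v\le1}$ be a standard Brownian motion with $B_1=g$, and put $Y_j(v)=m_j+\ip{u_j}{B_v}$. Fix a level $L$ and $h\in(0,1]$, and stop at the first time in $[1-h,1]$ at which some path equals $L$. The strong Markov property and Chebyshev's inequality give
\begin{equation}\label{eq:hit}
\pr\Big\{\text{some path equals $L$ during $[1-h,1]$, and }\min_j|Y_j-L|>\eta\Big\}\le\frac h{\eta^2}.
\end{equation}

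Fix $K>0$. With probability tending to one, some path reaches $-2K$. By \eqref{eq:hit} with $h=1$ and $\eta=K$, some $Y_j$ lies in $[-3K,-K]$ with probability at least $1-K^{-2}-o(1)$. Choose such a $j$ as a function of $B_1$.

Now fix $h\in(0,1)$. Given $B_1$, the variable $Y_j(1-h)$ is Gaussian with variance at most $1$ and mean $hm_j+(1-h)Y_j\ge hm_j-3K$. It is therefore positive with probability tending to one, and then the path crosses zero during $[1-h,1]$. By \eqref{eq:hit} with $L=0$,
\[
\limsup\pr\Big(\min_j|Y_j|>\eta\Big)\le K^{-2}+h/\eta^2 .
\]
Let $K\to\infty$ and $h\to0$.
\end{proof}

\end{document}
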